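# The second-order coding rate with feedback for memoryless and finite-state channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\sqrt n$ term in the logarithm of the size of optimal fixed-length feedback codes. The result covers every discrete memoryless channel, every connected finite-state channel whose state is known to the encoder, and a large class of hidden-state channels. In particular it covers every connected unifilar channel, whether or not its capacity is known. The coefficient is always a quantile of a two-piece normal law determined by two channel constants. For memoryless channels this proves that timid/bold coding is second-order optimal, which answers a question of Wagner, Shende and Altuğ. The main tool shows that the information density of *every* feedback strategy is a martingale minus an increasing process, up to a potential whose moments are bounded uniformly in the blocklength.

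## 1. Introduction

### 1.1 Setting

A finite-state channel has finite alphabets $\mathcal S,\mathcal X,\mathcal Y$ and a kernel $W$. Given the past and the input $X_t$, the pair $(Y_t,S_t)$ has law $W(\cdot,\cdot\mid S_{t-1},X_t)$. The decoder sees only $Y^n$. We assume one of two conditions.

**(A) Known state.** Before choosing $X_t$, the encoder has seen $Y^{t-1}$ and $S_0,\dots,S_{t-1}$. The channel is *connected*: from any state, any other state can be reached with positive probability by some input word.

**(B) Hidden state.** The encoder has seen only $Y^{t-1}$. There is $k\ge1$ such that, for each input word $x^k$, the set of pairs $(y^k,s_k)$ of positive probability does not depend on $s_0$.

A channel is *unifilar* if $S_t$ is a function of $(S_{t-1},X_t,Y_t)$. Output feedback and the initial state then determine all the states. So (A) contains all discrete memoryless channels (DMCs) and all connected unifilar channels, including the trapdoor, Ising and runlength-constrained channels. Class (B) contains hidden Markov fading channels with a primitive state chain and positive output probabilities, with or without finite intersymbol interference.

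Some assumption is needed. A channel that picks one of two DMCs at random and keeps it need not have a strong converse.

Fix an initial state. Let $N^*(n,\varepsilon)$ be the largest number of messages in a length-$n$ feedback code with average error probability at most $\varepsilon$. Logarithms are natural, $\Phi$ is the standard normal distribution function, and $g,g_1,g_2,\dots$ are independent standard normal variables.

### 1.2 Previous results

**Memoryless channels.** Let $T$ be the capacity-achieving output law of a DMC, and let $\nu_x$ be the variance of $\log(W(Y|x)/T(Y))$ given the input $x$. Let $V_{\min}$ and $V_{\max}$ be the extremes of $\sum_xP(x)\nu_x$ over capacity-achieving input laws $P$.

Without feedback, the second-order term is due to Strassen [2]; see also [3, 4]. Feedback does not change it under a symmetry condition [5], but Altuğ and Wagner [6] showed that feedback can improve it.

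The best previous results with feedback are those of Wagner, Shende and Altuğ [7]. Assuming $V_{\min}>0$, they settled the case $V_{\min}=V_{\max}$, and their *timid/bold* scheme achieves formula (2) below with variances $V_{\min},V_{\max}$. Their general converse gives (2) with $\min_x\nu_x$ and $\max_x\nu_x$ instead. These bounds do not agree in general, and they left the optimality of the scheme open.

**Channels with memory.** Feedback capacity has multi-letter characterizations [10–12]. Second-order results are known for special models whose state is not driven by the input [4, 8, 9]. Building on the dual bound of [13], Varshney [1] attached a "dynamic surprise" martingale to a finite dual certificate for a unifilar channel. He used it to prove a strong converse for a specially designed family. We know of no earlier second-order theorem for general unifilar channels.

### 1.3 New results

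A *plan* of length $n$ is a deterministic rule that chooses each input from the encoder's observations. Write $P_{s,a}$ for the law of $Y^n$ under plan $a$ from state $s$. An *ensemble* $\pi$ is a law of the pair $U=(S_0,A)$, where $A$ is a plan. Put
$$\imath(U;Y)=\log\frac{P(Y|U)}{P(Y)},\qquad \imath^\pi=\imath(U;Y^n),\qquad I(\pi)=\mathbb E\,\imath^\pi .$$
For a unifilar channel with fixed $S_0$, $\imath^\pi$ is the directed information density. Let $\Gamma_n=\max_\pi I(\pi)$ and $C=\lim_n\Gamma_n/n$. The limit exists by Section 2.

Call an ensemble of length $n$ *good* if $I(\pi)\ge nC-n^{1/4}$. Define
$$\mathsf V_n(\xi)=\tfrac1n\,\mathbb E\min\{\xi^2,n^{5/4}\}.$$
Let $V_-^{(n)}$ and $V_+^{(n)}$ be the infimum and supremum of $\mathsf V_n(\imath^\pi-nC)$ over good ensembles.

**Theorem 1.** *Assume (A) or (B).*

*(i) The limits $V_\pm=\lim_nV_\pm^{(n)}$ exist and are finite.*

*(ii) They are the smallest and largest $V$ for which some sequence of ensembles satisfies $(\imath^{\pi_n}-nC)/\sqrt n\Rightarrow\mathcal N(0,V)$. Both are attained from every fixed initial state.*

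*(iii) For every initial state and every $\varepsilon\in(0,1)$,*
$$\log N^*(n,\varepsilon)=nC+\sqrt n\,\psi(\varepsilon)+o(\sqrt n).\tag{1}$$
*Here $\sigma_\pm=\sqrt{V_\pm}$, $\psi=0$ if $\sigma_+=0$, and otherwise*
$$\psi(\varepsilon)=\begin{cases}\sigma_-\,\Phi^{-1}\!\Big(\dfrac{(\sigma_-+\sigma_+)\varepsilon}{2\sigma_-}\Big),&\varepsilon\le\dfrac{\sigma_-}{\sigma_-+\sigma_+},\\[3mm]\sigma_+\,\Phi^{-1}\!\Big(1-\dfrac{(\sigma_-+\sigma_+)(1-\varepsilon)}{2\sigma_+}\Big),&\varepsilon>\dfrac{\sigma_-}{\sigma_-+\sigma_+}.\end{cases}\tag{2}$$

Thus $C$ is the feedback capacity, and all these channels have a strong converse. If $V_-=V_+=V$, then $\psi=\sqrt V\,\Phi^{-1}$. Since $\psi$ is continuous, expurgation gives (1) for maximal error as well.

**Corollary 2.** *For every DMC, $V_-=V_{\min}$ and $V_+=V_{\max}$. Hence timid/bold coding is second-order optimal.*

**Corollary 3.** *For the binary Ising channel, let $p\approx0.4503$ solve $p^3=(1-p)^4$, so that $C=-\frac12\log p$ by [14]. Then*
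$$V_-=V_+=\frac{(1-p)\,C^2}{2(3+p)}\approx0.0264\ \text{bit}^2 .$$

### 1.4 Method

The starting point is the dynamic surprise of [1]. That construction needs a finite certificate, which need not exist (Section 7). We instead give each ensemble its own potential, defined by optimal stopping (Section 3).

We then show that on a long window, either the encoder loses information or the conditional variance per step is close to $[V_-,V_+]$ (Section 4). This reduces coding to McNamara's problem of controlling the variance of a diffusion [15].

The link with that problem, and the switching rule in our code, come from [7]. Section 5 uses Peng's PDE method for central limit theorems [16].

Throughout, $K$ denotes a constant that depends only on the channel and may change from line to line. We often use the bound
$$\mathbb E(\log R)^+\le\log(1+\mathbb ER)\qquad(R\ge0).\tag{3}$$

## 2. The initial state has a bounded effect

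For an ensemble, let $U_t=(S_t,A_t)$, where $A_t$ is the plan that remains after the encoder's observations up to time $t$. Given $(U,S^t,Y^t)$, the future outputs have law $P_{U_t}$. Therefore
$$I(U;Y^{n+m})\le I(U;Y^n)+I(U_n;Y_{n+1}^{n+m}).$$
So $\Gamma_n$ is subadditive, the limit $C$ exists, and $\Gamma_n\ge nC$. In particular, good ensembles exist. Also $\Gamma_n$ is nondecreasing.

The difference $\imath(U;Y,Y')-\imath(U;Y)$ equals $\log P(Y'|U,Y)-\log P(Y'|Y)$. Its $L^1$ norm is at most $2H(Y'|Y)$. Hence
$$\mathbb E|\imath(U;Y)-\imath(U;Y')|\le2H(Y|Y')+2H(Y'|Y).\tag{4}$$
By symmetry the same holds in the first argument.

For real random variables, let $d(\xi,\xi')$ be the least value of $\mathbb E|\xi-\xi'|$ over all couplings. This is the Wasserstein distance between their laws.

**Lemma 4.** *There are $k\ge0$ and $\theta\in(0,1)$ with the following property. For each ensemble $\pi$ of length $n>k$ there is a random plan $\hat A$ such that, for each state $s$, there are ensembles $\pi',\pi''$ of length $n-k$ with*
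$$d(\imath^\pi,\imath^{\pi'})\le K,\qquad\theta\pi'\le\pi''\le\pi'/\theta,\qquad d(\imath^{\pi''},\imath^{(s,\hat A)})\le K .$$

*Proof.* Under (A), take $k=0$ and $\pi'=\pi''=\pi$. Draw $B=(s',a)$ from $\pi$. The plan $\hat A$ steers the channel to $s'$ and then runs $a$. To steer, it always uses an input that has positive probability of reducing the graph distance to $s'$. The steering time $\kappa$ satisfies $\mathbb E\kappa\le K$, and hence $H(\kappa)\le K$.

Let the channel run until $a$ finishes, and put $Y'=Y_{\kappa+1}^{\kappa+n}$. Then $\imath(B;Y')$ has the law of $\imath^\pi$, and $\imath(B;Y^n)=\imath(\hat A;Y^n)$. Both $H(Y'|Y^n)$ and $H(Y^n|Y')$ are at most $H(\kappa)+\mathbb E\kappa\log|\mathcal Y|$. Now apply (4).

Under (B), take $k$ from the hypothesis. Let $\hat A$ have the law of $A$ under $\pi$. Let $\pi'$ and $\pi''$ be the laws of $U_k$ under $\pi$ and under $(s,\hat A)$. Given the plan, the probabilities of $(y^k,s_k)$ from any two initial states differ by a bounded factor. Since $U_k$ is a function of $(A,Y^k,S_k)$, the middle assertion follows. Finally, in any ensemble, (4) shows that $\imath(U;Y^n)$ is within $K$ in $L^1$ of
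$$\imath(U,Y^k,S_k;Y_{k+1}^n)=\imath(U_k;Y_{k+1}^n).\qquad\blacksquare$$

**Lemma 5.** *We have $\Gamma_n\le nC+K$. Moreover, there are random plans $A_n^*$ of length $n$ such that $I(A_n^*;Y^n)\ge nC-K$ whenever $S_0$ is independent of $A_n^*$.*

*Proof.* We may assume $n>k$. Apply Lemma 4 to a maximizing $\pi$, and let $A_n^*=\hat A$. Write $\pi'=\theta\pi''+(1-\theta)\pi'''$ for an ensemble $\pi'''$. Conditioning on the mixture component gives
$$\Gamma_{n-k}-K\le I(\pi')\le\log2+\theta I(\pi'')+(1-\theta)\Gamma_{n-k}.$$
Since $\Gamma_{n-k}\ge\Gamma_n-\Gamma_k$, we get $I(\pi'')\ge\Gamma_n-K$. Thus $I(A_n^*;Y^n)\ge\Gamma_n-K$ from each fixed state. An independent random initial state costs at most $\log|\mathcal S|$ more. As $\Gamma_n\ge nC$, this proves the second claim.

Now concatenate $j$ independent copies of $A_n^*$. Each copy is independent of the state at which it starts, so $\Gamma_{jn}\ge j(\Gamma_n-K)$. Divide by $j$ and let $j\to\infty$. $\blacksquare$

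The capacity-achieving output law of a DMC has divergence at most the capacity from every row [18, Theorem 4.5.1]. Apply this to the DMC $(s,a)\mapsto Y^n$. We obtain a law $T_n$ on $\mathcal Y^n$ such that
$$D(P\|T_n)\le nC+K\tag{5}$$
for every $P=P_{s,a}$. By convexity, (5) also holds for mixtures of these laws.

## 3. Every ensemble has a potential

Fix an ensemble of length $n$. Let $\mathcal F_t=\sigma(U,Y^t)$ and $\imath_t=\imath(U;Y^t)$. Define
$$v_t=\max_{t\le\tau\le n}\mathbb E\big[\imath_\tau-\imath_t-(\tau-t)C\,\big|\,\mathcal F_t\big],$$
where $\tau$ ranges over $(\mathcal F_t)$-stopping times. Then $v_t\ge0$ and $v_n=0$.

**Proposition 6.** *There are a martingale $M$ and a nondecreasing predictable process $\Lambda$, both starting at $0$, such that*
$$\imath_t-tC=M_t-\Lambda_t+v_0-v_t.\tag{6}$$
*Uniformly in the ensemble and in $n,t,L$,*
$$\|v_t\|_4\le K,\qquad\|\Lambda_t-\Lambda_{t-1}\|_4\le K,\qquad\|M_{t+L}-M_t\|_4\le K\sqrt L.\tag{7}$$

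*Proof.* **Step 1: a bound at stopping times.** Fix $t$, an atom of $\mathcal F_t$, and a stopping time $\tau\ge t$. Let $Q$ be the law of $Y_{t+1}^n$ given the atom, and let $T=T_{n-t}$. We use the same letters for their marginals on prefixes. We claim that
$$\mathbb E_Q\Big[\log\frac{Q(Y_{t+1}^\tau)}{T(Y_{t+1}^\tau)}-(\tau-t)C\Big]\le K.\tag{8}$$

On the atom, $\tau$ is determined by the outputs, so the encoder can compute it. Draw the family $A^*=(A_j^*)_{j\le n}$ independently of everything else. Modify the encoder so that at time $\tau$ it abandons its plan and starts $A^*_{n-\tau}$.

For each value $a^*$ of $A^*$, the resulting law $Q^{a^*}$ of $Y_{t+1}^n$ is a mixture of laws $P_{s,a}$. By (5) and the chain rule at time $\tau$,
$$(n-t)C+K\ge\mathbb E_Q\log\frac{Q(Y_{t+1}^\tau)}{T(Y_{t+1}^\tau)}+\mathbb E_Q\,D\big(Q^{a^*}(\cdot|Y_{t+1}^\tau)\,\big\|\,T(\cdot|Y_{t+1}^\tau)\big).$$

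Fix the stopped string and average the last divergence over $a^*$. The average is at least the mutual information between $A^*_{n-\tau}$ and the remaining outputs. The state $S_\tau$ is independent of $A^*$ given the stopped string. So by Lemma 5 this information is at least $(n-\tau)C-K$. This proves (8).

**Step 2: moments of $v_t$.** For $j\ge t$, the ratio $T(Y_{t+1}^j)/P(Y_{t+1}^j|Y^t)$ is a nonnegative supermartingale in the output filtration, and it starts at $1$. Let $G_t\ge0$ be the maximum of its logarithm. The maximal inequality gives $\mathbb P(G_t>u)\le e^{-u}$. Now
$$\imath_j-\imath_t=\log\frac{P(Y_{t+1}^j|\mathcal F_t)}{T(Y_{t+1}^j)}+\log\frac{T(Y_{t+1}^j)}{P(Y_{t+1}^j|Y^t)}.$$
So (8) gives $v_t\le K+\mathbb E[G_t|\mathcal F_t]$, and $\|v_t\|_4\le K$.

**Step 3: the decomposition.** The process $\imath_t-tC+v_t$ is the Snell envelope of $\imath_t-tC$, so it is a supermartingale. Its Doob decomposition is (6).

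Each of $-\log P(Y_t|\mathcal F_{t-1})$ and $-\log P(Y_t|Y^{t-1})$ exceeds $u$ with probability at most $|\mathcal Y|e^{-u}$. Hence $\|\imath_t-\imath_{t-1}\|_4\le K$. The increments of the envelope, and therefore those of $\Lambda$ and $M$, are bounded in $L^4$. Burkholder's inequality gives the last bound in (7). $\blacksquare$

Taking expectations in (6) shows that
$$\mathbb E\Lambda_n\le nC-I(\pi)+K,\qquad\mathbb E|\imath_n-nC-M_n|\le nC-I(\pi)+K.\tag{9}$$
The function $\min\{x^2,n^{5/4}\}$ is $2n^{5/8}$-Lipschitz, and it differs from $x^2$ by at most $x^4n^{-5/4}$. So for any $\xi,\xi'$,
$$\big|\mathsf V_n(\xi')-\tfrac1n\mathbb E\xi^2\big|\le2n^{-3/8}d(\xi,\xi')+n^{-9/4}\,\mathbb E\xi^4.\tag{10}$$
For a good ensemble, (7), (9) and (10) give
$$\big|\mathsf V_n(\imath_n-nC)-\tfrac1n\mathbb EM_n^2\big|\le Kn^{-1/8}.\tag{11}$$
In particular, all the intervals $\mathcal I_n=[V_-^{(n)},V_+^{(n)}]$ lie in $[0,K]$.

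## 4. The variance in a window

The idea of the next lemma is that a window of any ensemble, conditioned on an event of the past, is itself an ensemble. If little information is lost in the window, that ensemble is good.

**Lemma 7.** *Take any ensemble of length $n\ge t+L$. Put $\xi=M_{t+L}-M_t$ and $w=\mathbb E[\xi^2|\mathcal F_t]/L$. For every $B\in\mathcal F_t$,*
$$\mathbb E[\operatorname{dist}(w,\mathcal I_L)\mathbf 1_B]\le KL^{-1/16}+K\big(\mathbb E[(\Lambda_{t+L}-\Lambda_t)\mathbf 1_B]\big)^{1/2}.$$

*Proof.* By (7), $\|\operatorname{dist}(w,\mathcal I_L)\|_2\le K$. We may therefore assume that $L$ is large. Let $G\in\mathcal F_t$ be the event on which
$$\mathbb E[\Lambda_{t+L}-\Lambda_t|\mathcal F_t]\le1,\qquad\mathbb E[v_t+v_{t+L}|\mathcal F_t]\le L^{1/8},\qquad\mathbb E[\xi^4|\mathcal F_t]\le L^{17/8}.$$
Markov's inequality gives
$$\mathbb P(B\setminus G)\le\mathbb E[(\Lambda_{t+L}-\Lambda_t)\mathbf 1_B]+KL^{-1/8}.\tag{12}$$

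Let $F\in\mathcal F_t$ satisfy $F\subseteq G$ and $\mathbb P(F)\ge1/L$. Write $\mathbb E_F$ for expectation given $F$. Put $\tilde Y=Y_{t+1}^{t+L}$ and $\jmath=\imath_{t+L}-\imath_t$. By (6),
$$\mathbb E_F|\jmath-LC-\xi|\le2L^{1/8}.\tag{13}$$
Since $\mathbb E_F\xi=0$, it follows that $\mathbb E_F\,\jmath\ge LC-2L^{1/8}$.

Cut the plan in $U_t$ to $L$ steps. The law of $U_t$ given $F$ is then an ensemble of length $L$ with output $\tilde Y$. Its information density is $\imath'=\log\big(P_{U_t}(\tilde Y)/P(\tilde Y|F)\big)$, and
$$\jmath-\imath'=\log\frac{P(\tilde Y|\mathcal F_t)}{P_{U_t}(\tilde Y)}+\log\frac{P(\tilde Y|F)}{P(\tilde Y|Y^t)}.$$
The first ratio has mean at most $1$ given $(U,S^t,Y^t)$, and hence given $F$. The second has unconditional mean at most $1$, and hence mean at most $L$ given $F$. By (3),
$$\mathbb E_F(\jmath-\imath')^+\le\log2+\log(1+L).$$

This has two consequences. First, $\mathbb E_F\,\imath'\ge LC-KL^{1/8}$, so the conditional ensemble is good. Second, Lemma 5 gives $\mathbb E_F\,\imath'\le LC+K$, so
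$$\mathbb E_F|\imath'-\jmath|=\mathbb E_F(\imath'-\jmath)+2\,\mathbb E_F(\jmath-\imath')^+\le KL^{1/8}.$$
Combine this with (13), and apply (10) given $F$ to $\imath'-LC$ and $\xi$. We obtain a fixed constant $K_0$ such that
$$\operatorname{dist}(\mathbb E_Fw,\mathcal I_L)\le K_0L^{-1/8}.$$

The event $G\cap\{w>V_+^{(L)}+K_0L^{-1/8}\}$ must therefore have probability below $1/L$, since otherwise it could serve as $F$. The same holds for $G\cap\{w<V_-^{(L)}-K_0L^{-1/8}\}$. On the rest of $G$ the distance is at most $K_0L^{-1/8}$. Apply Cauchy–Schwarz on these two events and on $B\setminus G$, using (12). $\blacksquare$

Divide time into $m=\lfloor n/L\rfloor$ consecutive windows. Let $\xi_j$ and $\lambda_j$ be the increments of $M$ and $\Lambda$ over window $j$, and let $w_j=\mathbb E[\xi_j^2|\mathcal F_{(j-1)L}]/L$. For events $B_j\in\mathcal F_{(j-1)L}$, Lemma 7 and Jensen's inequality give
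$$\frac1m\sum_j\mathbb E[\operatorname{dist}(w_j,\mathcal I_L)\mathbf 1_{B_j}]\le KL^{-1/16}+K\Big(\frac1m\sum_j\mathbb E[\lambda_j\mathbf 1_{B_j}]\Big)^{1/2}.\tag{14}$$
Orthogonality of martingale increments gives
$$\frac1n\mathbb EM_n^2=\frac1m\sum_j\mathbb Ew_j+O(L/n).\tag{15}$$

**Proof of Theorem 1(i).** Fix $L$, and apply (14) to good ensembles with every $B_j$ equal to the whole space. By (9), its last term tends to $0$ uniformly as $n\to\infty$. Then (11) and (15) yield
$$\limsup_nV_+^{(n)}\le V_+^{(L)}+KL^{-1/16},\qquad\liminf_nV_-^{(n)}\ge V_-^{(L)}-KL^{-1/16}.$$
Take the lower limit in $L$ in the first inequality and the upper limit in the second. Both sequences converge. $\blacksquare$

## 5. Martingales with variance in an interval

For $0\le\sigma_-\le\sigma_+$, define a two-piece normal variable $Z$. It equals $\sigma_+|g|$ with probability $\sigma_+/(\sigma_-+\sigma_+)$ and $-\sigma_-|g|$ otherwise, the choice being independent of $g$. If $\sigma_+=0$, put $Z=0$. The quantile function of $Z$ is (2), and its law depends weakly continuously on $(\sigma_-,\sigma_+)$.

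The next lemma is a discrete form of McNamara's theorem [15]. We give a proof because we need a weak hypothesis on the variances, and we allow $\sigma_-=0$.

**Lemma 8.** *Fix $r\in\mathbb R$.*

*(a) Along a sequence $m\to\infty$, let $\zeta_1,\dots,\zeta_m$ be martingale differences with uniformly bounded fourth moments. Suppose their conditional variances $w_j$ satisfy $\frac1m\sum_j\mathbb E\operatorname{dist}(w_j,[\sigma_-^2,\sigma_+^2])\to0$. Then $\Sigma_m=m^{-1/2}\sum_j\zeta_j$ satisfies*
$$\limsup\mathbb P(\Sigma_m\ge r)\le\mathbb P(Z\ge r).$$

*(b) Let $R_0=0$ and $R_j=R_{j-1}+\sigma g_j/\sqrt m$, where $\sigma=\sigma_+$ if $R_{j-1}<r$ and $\sigma=\sigma_-$ otherwise. For every $\eta>0$,*
$$\liminf_{m\to\infty}\mathbb P(R_m>r-\eta)\ge\mathbb P(Z\ge r).$$

*Proof.* First suppose $\sigma_->0$. Then $Z$ has a density $f(z)$ proportional to $\exp(-z^2/2\sigma(z)^2)$, where $\sigma(z)=\sigma_+$ for $z>0$ and $\sigma(z)=\sigma_-$ otherwise. Fix $\delta>0$. For $t\in[0,1]$ put
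$$u(t,x)=\mathbb P(x+\sqrt\rho\,Z\ge r),\qquad\rho=1+\delta-t,\qquad z=(r-x)/\sqrt\rho .$$
Differentiation gives
$$u_t=-\frac{zf(z)}{2\rho},\qquad u_{xx}=\frac{zf(z)}{\sigma(z)^2\rho}.$$
Both are bounded and Lipschitz on $[0,1]\times\mathbb R$. Since $u_{xx}$ has the sign of $z$,
$$u_t+\tfrac12wu_{xx}=\tfrac12\big(w-\sigma(z)^2\big)u_{xx}\le\tfrac12|u_{xx}|\operatorname{dist}(w,[\sigma_-^2,\sigma_+^2]).$$
Taylor's formula gives
$$u\Big(t+\frac1m,x+\frac\zeta{\sqrt m}\Big)-u(t,x)=\frac{u_x\zeta}{\sqrt m}+\frac{u_t+\frac12\zeta^2u_{xx}}m+O_\delta\Big(\frac{1+|\zeta|^3}{m^{3/2}}\Big).$$

Sum along the walk and take expectations. In (a) we get $\mathbb Eu(1,\Sigma_m)\le u(0,0)+o(1)$. In (b) the variance is exactly $\sigma(z)^2$, so $\mathbb Eu(1,R_m)=u(0,0)+o(1)$. Next,
$$\mathbb P(\sqrt\delta Z\ge-\eta)\,\mathbf 1\{x\ge r+\eta\}\le u(1,x)\le\mathbf 1\{x>r-\eta\}+\mathbb P(\sqrt\delta Z\ge\eta).$$
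Let $m\to\infty$ and then $\delta\to0$. This proves (b), and also $\limsup\mathbb P(\Sigma_m\ge r+\eta)\le\mathbb P(Z\ge r)$. Replacing $r$ by $r-\eta$ and letting $\eta\to0$ proves (a).

Now suppose $\sigma_-=0$. For (a), add independent terms $\eta g_j$ to the $\zeta_j$. Let $Z_\eta$ be the two-piece normal variable with variance parameters $\sigma_\pm^2+\eta^2$. The case already proved gives
$$\limsup\mathbb P(\Sigma_m\ge r)\le\mathbb P(Z_\eta+\sqrt\eta\ge r)+\Phi(-\eta^{-1/2}).$$
Let $\eta\to0$ and use $Z_\eta+\sqrt\eta\Rightarrow Z$.

Part (b) is immediate if $r\le0$ or $\sigma_+=0$. Otherwise the walk freezes on first reaching $[r,\infty)$. By Donsker's theorem and the reflection principle, the probability of reaching it tends to $\mathbb P(\sigma_+|g|\ge r)=\mathbb P(Z\ge r)$. $\blacksquare$

If $\sigma_-=\sigma_+=\sigma$, applying (a) to both $\zeta_j$ and $-\zeta_j$ gives $\Sigma_m\Rightarrow\mathcal N(0,\sigma^2)$.

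## 6. Proof of Theorem 1(ii) and (iii)

From now on $Z$ has parameters $\sigma_\pm=\sqrt{V_\pm}$.

**Proposition 9.** *For every sequence of ensembles and every $r$,*
$$\limsup_n\mathbb P(\imath_n-nC\ge r\sqrt n)\le\mathbb P(Z\ge r).$$

*Proof.* Take $L=\lfloor n^{1/8}\rfloor$, so that $m\sim n^{7/8}$. Let $B_j=\{\Lambda_{(j-1)L}\le n^{3/4}\}$. These events decrease with $j$, and
$$\sum_j\lambda_j\mathbf 1_{B_j}\le n^{3/4}+\max_j\lambda_j.$$
By (7), $\mathbb E\max_j\lambda_j\le KL\sqrt m=o(m)$. So the right side of (14) tends to $0$. Since $\mathcal I_L\to[V_-,V_+]$, Lemma 8(a) applies to
$$\zeta_j=\mathbf 1_{B_j}\,\xi_j/\sqrt L+\mathbf 1_{B_j^c}\,\sigma_-g_j .$$

On $B_m^c$, (6) gives $\imath_n-nC\le M_n+v_0-n^{3/4}$. By (7), the right side is below $r\sqrt n$ with probability tending to $1$.

On $B_m$, (6) gives
$$\imath_n-nC\le\sqrt{mL}\,\Sigma_m+(M_n-M_{mL})+v_0 .$$
The last two terms are $o(\sqrt n)$ in probability, and $mL/n\to1$. So the upper limit is at most $\mathbb P(Z\ge r-\eta)$ for every $\eta>0$. Let $\eta\to0$. $\blacksquare$

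**Proposition 10.** *There are random plans $A_n^+$ and $A_n^-$ of length $n$ such that, from every fixed initial state,*
$$I(A_n^\pm;Y^n)\ge nC-Kn^{1/4},\qquad\frac{\imath(A_n^\pm;Y^n)-nC}{\sqrt n}\Rightarrow\mathcal N(0,V_\pm).$$

*Proof.* Let $V$ be $V_+$ or $V_-$. Choose good ensembles $\pi=\pi_n$ with $\mathsf V_n(\imath^\pi-nC)\to V$. We use the plan $\hat A$ given by Lemma 4. Fix an initial state, and take $\pi',\pi''$ from that lemma.

Apply Proposition 6 to $\pi'$, whose length is $n'=n-k$. By (9),
$$\mathbb E\Lambda_{n'}\le Kn^{1/4},\qquad d(\imath^\pi-nC,M_{n'})\le Kn^{1/4}.$$
Hence $\mathbb EM_{n'}^2/n\to V$ by (10). With $L=\lfloor n^{1/8}\rfloor$, equations (14) and (15) give
$$\frac1m\sum_j\mathbb E\operatorname{dist}(w_j,[V_-,V_+])\to0,\qquad\frac1m\sum_j\mathbb Ew_j\to V.$$
Because $V$ is an endpoint of the interval, these imply
$$\frac1m\sum_j\mathbb E|w_j-V|\to0.\tag{16}$$

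Now change the law of $U$ from $\pi'$ to $\pi''$, keeping $M,\Lambda,v$ as the same functions of $U$ and the outputs. The density is $\mathcal F_0$-measurable and at most $1/\theta$. So conditional expectations given $\mathcal F_t$ do not change, and expectations of nonnegative variables grow by a factor of at most $1/\theta$.

Under $\pi''$, therefore, $M$ is still a martingale, (7) and (16) still hold, and $\mathbb E\Lambda_{n'}\le Kn^{1/4}$. Lemma 8 gives $M_{n'}/\sqrt n\Rightarrow\mathcal N(0,V)$.

The output laws of $\pi'$ and $\pi''$ differ by a factor of at most $1/\theta$. Hence, pointwise,
$$\big|\imath^{\pi''}-(n'C+M_{n'}-\Lambda_{n'}+v_0)\big|\le\log(1/\theta).$$
Both claims thus hold for $\imath^{\pi''}$, and Lemma 4 transfers them to $\hat A$. $\blacksquare$

**Proof of (ii).** Proposition 10 shows that both endpoints are attained. If some sequence has the limit $\mathcal N(0,\sigma^2)$, then Proposition 9 gives $\mathbb P(\sigma g>r)\le\mathbb P(Z\ge r)$ for all $r$. Comparing tails as $r\to+\infty$ gives $\sigma\le\sigma_+$. Comparing them as $r\to-\infty$ gives $\sigma\ge\sigma_-$. $\blacksquare$

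**Converse in (iii).** Encoder randomness can be fixed without increasing the average error. A code with $N$ messages is then a list of plans, and a uniform message defines an ensemble. The Verdú–Han bound [17, Theorem 4] says that for every $\gamma>0$,
$$1-\varepsilon\le\mathbb P(\imath_n\ge\log N-\gamma)+e^{-\gamma}.$$
Suppose $\log N\ge nC+r\sqrt n$ along a subsequence, where $r>r'>\psi(\varepsilon)$. Take $\gamma=n^{1/4}$. Proposition 9 gives $1-\varepsilon\le\mathbb P(Z\ge r')$. This is impossible because $r'>\psi(\varepsilon)$. $\blacksquare$

**Achievability in (iii).** Fix $r<\psi(\varepsilon)$ with $r\ne0$, and fix $\eta>0$. Then $\mathbb P(Z\ge r)>1-\varepsilon$. By Lemma 8(b), we can fix $m$ such that
$$\mathbb P(R_m>r-\eta)>1-\varepsilon.$$
We use $m$ blocks of length $\ell=\lfloor n/m\rfloor$ and ignore any remaining channel uses.

*Scores.* For a plan $a$ and an output block $y$, put
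$$\varphi^\pm(a,y)=\frac1{|\mathcal S|}\sum_s\frac{P_{s,a}(y)}{\mathbb E\,P_{s,A_\ell^\pm}(y)},$$
with terms of zero denominator omitted. For every $y$, $\mathbb E\varphi^\pm(A_\ell^\pm,y)\le1$.

Run $A_\ell^\pm$ from a fixed state, and write $\imath=\imath(A_\ell^\pm;Y^\ell)$ and $\varphi=\varphi^\pm(A_\ell^\pm,Y^\ell)$. Then $\log\varphi\ge\imath-\log|\mathcal S|$ and $\mathbb E[\varphi e^{-\imath}]\le1$. So $\log\varphi-\imath$ is bounded in probability. By Proposition 10, from every state,
$$(\log\varphi-\ell C)/\sqrt\ell\Rightarrow\mathcal N(0,V_\pm).\tag{17}$$

*Encoding.* For each message and each block $j$, draw independent copies $A^{j,+}$ and $A^{j,-}$ of $A_\ell^+$ and $A_\ell^-$. Let $\varphi_j$ be the score of the plan actually used in block $j$, evaluated on that block's output $\mathbf Y_j$. Put
$$\hat R_j=(m\ell)^{-1/2}\sum_{i\le j}(\log\varphi_i-\ell C).$$
The encoder can compute this from the feedback. In block $j$ it uses $A^{j,+}$ if $\hat R_{j-1}<r$, and $A^{j,-}$ otherwise.

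The plan used is independent of the past. By (17), the conditional law of the next increment converges to the corresponding Gaussian law, uniformly over the finitely many states and signs. Also $\mathbb P(R_j=r)=0$, since $R_j$ can have an atom only at $0$. Induction on $j$ gives $\hat R_m\Rightarrow R_m$.

*Decoding.* Give each message the total score
$$\prod_{j=1}^m\tfrac12\big(\varphi^+(A^{j,+},\mathbf Y_j)+\varphi^-(A^{j,-},\mathbf Y_j)\big).$$
The decoder outputs any message whose total score is at least $e^\gamma$, where
$$\gamma=m\ell C+\sqrt{m\ell}\,(r-\eta)-m\log2.$$
The transmitted message passes this test whenever $\hat R_m>r-\eta$. The plans of any other message are independent of the output. Its total score has mean at most $1$, so it passes with probability at most $e^{-\gamma}$.

With $N=\lceil e^\gamma/n\rceil$ messages, the expected error probability is at most $\mathbb P(\hat R_m\le r-\eta)+1/n$. This is below $\varepsilon$ for large $n$, so some deterministic code has error below $\varepsilon$. Its size satisfies $\log N\ge nC+(r-\eta)\sqrt n-o(\sqrt n)$. Let $r\uparrow\psi(\varepsilon)$ and $\eta\downarrow0$. $\blacksquare$

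## 7. Single-letter evaluation

Consider a connected unifilar channel with output law $W(y|s,x)$. Following [1, 13], a *finite certificate* consists of:

- a finite set of contexts $q$, updated deterministically from the outputs;
- a test law $T(y|q)$;
- a function $h$ on the pairs $z=(s,q)$ reachable from the initial pair under arbitrary inputs.

For every such $z$ and every $x$, we require that the *dynamic surprise*
$$J=\log\frac{W(Y|s,x)}{T(Y|q)}+h(z^+)-h(z)$$
be almost surely finite and have conditional mean $C-\Delta(z,x)$ with $\Delta\ge0$. Here $z^+$ is the next pair. Let $\nu(z,x)$ be the conditional variance of $J$.

Let $\mathcal M$ be the polytope of probability laws $\mu(z,x)$ such that $z^+$ has the same law as $z$, $\mu$ is supported on $\{\Delta=0\}$, and
$$\sum_{s,x}\mu(s,q,x)\big(W(y|s,x)-T(y|q)\big)=0\quad\text{for all }q,y.\tag{18}$$

**Proposition 11.** *If a finite certificate exists, then $\mathcal M$ is nonempty and*
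$$\min_{\mu\in\mathcal M}\mathbb E_\mu\nu\le V_-\le V_+\le\max_{\mu\in\mathcal M}\mathbb E_\mu\nu .$$
*If the context determines the state, both outer inequalities are equalities.*

*Proof.* Telescoping, as in [1], gives
$$\imath_n-nC=\tilde M_n-\sum_{t=1}^n\Delta(z_{t-1},X_t)-\log\frac{P(Y^n)}{T(Y^n)}+h(z_0)-h(z_n).\tag{19}$$
Here $\tilde M$ is a martingale with bounded increments and conditional variances $\nu(z_{t-1},X_t)$.

Use the plans of Proposition 10. Taking expectations in (19) gives
$$\mathbb E\sum_t\Delta+D(P_{Y^n}\|T)=O(n^{1/4}).$$
By (3), $\mathbb E|\log(P(Y^n)/T(Y^n))|=O(n^{1/4})$ as well. Hence $\tilde M_n/\sqrt n\Rightarrow\mathcal N(0,V_\pm)$. Its fourth moments are bounded, so the second moments converge. Thus $\mathbb E_{\mu_n}\nu\to V_\pm$, where $\mu_n$ is the time average of the laws of $(z_{t-1},X_t)$.

Every limit point of $\mu_n$ is stationary and supported on $\{\Delta=0\}$. For $\mu_n$, the left side of (18) equals
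$$\frac1n\sum_t\mathbb E\big[\mathbf 1\{q_{t-1}=q\}\big(P(y|Y^{t-1})-T(y|q)\big)\big].$$
This tends to $0$ by Pinsker's inequality and the chain rule. So the limit points lie in $\mathcal M$, which proves the inequalities.

Now suppose the context determines the state. Then (18) says that the policy $\mu(x|z)$ produces the output law $T(\cdot|q)$ at each $z$ in the support. Restricting $\mu$ to a recurrent class of this policy and normalizing keeps it in $\mathcal M$. So both extremes are attained by laws with a single recurrent class.

Run such a policy from a pair in its class. Then (19) reduces to $\imath_n-nC=\tilde M_n+O(1)$. The ergodic theorem and the martingale central limit theorem give the limit law $\mathcal N(0,\mathbb E_\mu\nu)$. By Theorem 1(ii), $\mathbb E_\mu\nu\in[V_-,V_+]$. $\blacksquare$

**Proof of Corollary 2.** Use one context, $h=0$, and the capacity-achieving output law $T$. Then $\mathcal M$ is the set of capacity-achieving input laws, and $\nu=\nu_x$. $\blacksquare$

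**Proof of Corollary 3.** In the Ising channel, $S_t=X_t$, and $Y_t$ equals $X_t$ or $S_{t-1}$ with probability $1/2$ each.

Use contexts $\mathsf k_b$ and $\mathsf u_b$ for $b\in\{0,1\}$. From $\mathsf k_b$, output $b$ leads to $\mathsf u_b$, and output $1-b$ leads to $\mathsf k_{1-b}$. From $\mathsf u_b$, output $y$ leads to $\mathsf k_y$. Put
$$T(b|\mathsf k_b)=\frac{1+p}2,\qquad T(b|\mathsf u_b)=\frac{2p}{1+p},\qquad c=\log\frac2{1+p}.$$
Using $-\log p=2C$ and $-\log(1-p)=3C/2$, substitution gives the following table.

| Pair | $h$ | $J$ if $x=s$ | $J$ if $x\ne s,\ y=b$ | $J$ if $x\ne s,\ y\ne b$ |
|---|---|---|---|---|
| $\mathsf k_b,\ s=b$ | $0$ | $C$ | $C/2$ | $3C/2$ |
| $\mathsf u_b,\ s=b$ | $C-c$ | $C$ | $3C/2$ | $C/2$ |
| $\mathsf k_b,\ s\ne b$ | $C/2+\log2$ | $C$ | $C/2-\log4$ | $3C/2$ |
| $\mathsf u_b,\ s\ne b$ | $C/2+\log2-c$ | $C$ | $3C/2-\log4$ | $3C/2$ |

This is a certificate. Inputs $x=s$ have $\Delta=\nu=0$. Inputs $x\ne s$ have $\Delta=0$ and $\nu=C^2/4$ in the first two rows, and $\Delta>0$ in the last two.

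Take $\mu\in\mathcal M$, and let $f_1,f_2$ be the masses of $x\ne s$ in the first two rows. By stationarity and (18), the contexts $\mathsf k_b$ have total mass $2/(3+p)$. The third row is entered only from the second row with $x\ne s$ and $y=b$, so it has mass $f_2/2$. Equation (18) for the output $y\ne b$ in context $\mathsf k_b$, summed over $b$, now reads
$$\frac{f_1}2+\frac{f_2}2=\frac2{3+p}\cdot\frac{1-p}2 .$$
Thus every $\mu\in\mathcal M$ has
$$\mathbb E_\mu\nu=\frac{(f_1+f_2)C^2}4=\frac{(1-p)C^2}{2(3+p)}.\qquad\blacksquare$$

**The refractory channels of [1].** In the interior of their capacity plateau, the certificate of [1] has $\nu\ne0$ at only one state at most. Each visit to that state requires a separate input with $\Delta>0$. Proposition 11 therefore gives $V_+=0$. Beyond the plateau the capacity is unknown, but Theorem 1 still applies.

**A finite certificate need not exist.** Take states $*,0,1$ and binary inputs, and start in $*$.

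- In state $*$, the output is $\#$ and the input becomes the next state.
- In state $b\in\{0,1\}$, the input is ignored. With probability $1/2$ the output is $\#$ and the state returns to $*$. Otherwise the state is kept, and the output is $b$ flipped with probability $1/4$.

This channel is connected and unifilar. The visits to $*$ can be read from the output and are independent of the plan. Given them, the channel is a sequence of independent binary-input symmetric channels. So independent uniform inputs are optimal at every length. With a finite certificate, (19) and Lemma 5 would force $D(P_{Y^n}\|T)=O(1)$ for these inputs.

However, after a visit to $*$ followed by $j$ zeros, the conditional probability of another zero is strictly increasing in $j$. Each $j$ occurs with positive frequency. A finite test law misses one of these values, so the divergence grows linearly. Theorem 1 therefore cannot be obtained from finite certificates alone.

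## 8. What remains open

For a general finite-state channel, $V_\pm$ are multi-letter limits, as $C$ itself is. We give no rate for the remainder in (1). The proof of (8) lets the encoder react to the outputs, so it does not address finite-state channels without feedback.
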